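\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{problem}[theorem]{\sc Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nic}{\mathcal{B}}

\begin{document}
\title{An Engel Theorem for Connected Braided Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected braided bialgebra in characteristic zero, with an
arbitrary braiding, and let $B$ be a braided coideal subalgebra of finite
index. We prove that a finite dimensional $A$-module which is nilpotent over
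$B$ is nilpotent over $A$. As a consequence, a finite dimensional braided
bialgebra is connected if and only if it is local, and a braided Lie algebra
with finite dimensional enveloping algebra is nilpotent. Moreover, a finite
dimensional primitively generated connected braided bialgebra is a Nichols
algebra whenever its braided vector space of primitive elements is simple. For
bijective braidings, these consequences hold in every characteristic not
dividing the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field. The lifting method attaches a connected braided bialgebra,
the diagram, to every pointed Hopf algebra over $K$. Andruskiewitsch and
Schneider conjectured that, in characteristic zero, a finite dimensional diagram
is a Nichols algebra \cite{AS}. This was proved by Angiono for abelian groups
\cite{An}, and a proof for all groups has been announced in \cite{ASC}. In the
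generalized lifting method of \cite{AC}, the group algebra is replaced by any
Hopf algebra generated by its coradical. The braidings which then occur are not
classified, and they need not belong to a semisimple category. One therefore
looks for structure theorems which make no assumption on the braiding.

Ardizzoni \cite{Ar} developed a Lie theory in this generality. The space $P$ of
primitive elements of a connected braided bialgebra $A$ is a braided Lie algebra
$(P,c_P,b_P)$. When $A$ is primitively generated and $(P,c_P)$ has strongness
degree at most one, $A$ is the enveloping algebra $U(P,c_P,b_P)$. This leaves
open which brackets can occur. In particular, one may ask whether some braiding
allows, in characteristic zero, an analogue of the restricted enveloping algebra
of a simple Lie algebra: a finite dimensional connected braided bialgebra with a
nontrivial simple module.

We show that no braiding does. Our main result (Theorem \ref{teo:Engel}) also
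covers infinite dimensional bialgebras.

\medskip\noindent\textbf{Theorem.} \emph{Assume $\mathrm{char}(K)=0$. Let $A$ be
a connected braided bialgebra and let $B$ be a braided coideal subalgebra with
$\dim A/AB^+<\infty$. If $B^+$ acts nilpotently on a finite dimensional
$A$-module, then so does $A^+$.}

\medskip
The braiding is not required to be rigid, or even bijective, and the module is
not required to be compatible with it. Taking $B=K$ we obtain the following.
\begin{enumerate}
\item[1)] A finite dimensional braided bialgebra is connected if and only if its
augmentation ideal is nilpotent (Theorem \ref{teo:local}).
\item[2)] The braided Lie algebra of a finite dimensional connected braided
bialgebra is nilpotent. So is every braided Lie algebra whose symmetric algebra
is finite dimensional (Theorem \ref{teo:Lie} and Corollary \ref{coro:Lie}).
\item[3)] If $A$ is finite dimensional, connected and primitively generated, and
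$(P,c_P)$ is simple, then $A$ is the Nichols algebra $\Nic(P,c_P)$ (Theorem
\ref{teo:simple}).
\item[4)] A Hopf algebra projection onto a Hopf subalgebra $L$ of finite index,
with bijective antipode, has nilpotent kernel if and only if $L$ contains the
coradical (Theorem \ref{teo:Hopf}).
\end{enumerate}
These statements remain true in positive characteristic for bialgebras with
bijective braiding whose dimension is invertible in $K$.

The closest earlier results known to us are the following.
\begin{itemize}
\item For symmetries, connected braided bialgebras were studied by Kharchenko
\cite{Kh}. For braidings of Hecke type with regular mark $q\neq1$, the bracket
vanishes by the work of Ardizzoni, Menini and \c{S}tefan \cite{AMS}; see also
\cite[Section 8]{Ar}.
\item Angiono, Kochetov and Mastnak \cite{AKM} proved the rigidity of finite
dimensional Nichols algebras of diagonal type.
\item Meir \cite{Me} studied the Hopf algebras in a braided fusion category which
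are \emph{assumed} to be both connected and local. Within this class he proved
that a finite Nichols algebra of a simple object is rigid. The same two
assumptions appear in \cite[Section 6.5]{Li}. For braided vector spaces, 1) shows
that each of them implies the other, and 3) gives rigidity with neither
locality nor semisimplicity as a hypothesis.
\item Xiong \cite{Xi} used the trace of a commutator to study pre-Nichols algebras
over groups whose dimension is invertible in $K$.
\end{itemize}

We do not prove that every finite dimensional connected braided bialgebra is a
Nichols algebra. Our results reduce this question to nilpotent brackets, and they
give no new case of generation in degree one for graded bialgebras, which are
automatically local. See Problem \ref{prob}.

\medskip\noindent\textbf{Methodology.} Set $C=A/AB^+$. For an $A$-module $X$, the
space $C\ot X$ has two module structures. The first uses the comultiplication and
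gives the induced module $A\ot_BX$. In the second, $A$ crosses $C$ by means of the
braiding and acts on $X$ only. Since $A$ is connected, the two characters differ
by an operator which lowers the coradical filtration. From this we deduce that
the second construction has trace $\dim C$ on the Grothendieck group of the
modules which are nilpotent over $B$. The trivial module alone contributes
$\dim C$ to this trace, and any other simple module would contribute at least $1$.

The argument descends from two classical facts: the identity
$\chi^2=(\dim H)\chi$ for the regular character of a finite dimensional Hopf
algebra $H$, exploited by Larson and Radford \cite{LR}, and the absence of
primitive elements in $H$ in characteristic zero (see \cite{EO}).

\section{Preliminaries}

We first fix our conventions. Unadorned tensor products are over $K$, and modules
are left modules over the underlying algebra.

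\begin{definition}[see \cite{Ta,Ar}]
A \textbf{braided vector space} is a pair $(V,c)$, where $c:V\ot V\to V\ot V$ is
linear and $c_1c_2c_1=c_2c_1c_2$. Here $c_i$ denotes $c$ applied to the factors
$i$ and $i+1$. As in \cite{Ar}, $c$ need not be bijective.

A \textbf{braided bialgebra} is a braided vector space $(A,c)$ which is an algebra
$(A,m,1)$ and a coalgebra $(A,\Delta,\eps)$, such that $\eps$ is an algebra map,
$\Delta(1)=1\ot1$ and
\begin{gather}
c(m\ot A)=(A\ot m)c_1c_2,\qquad c(A\ot m)=(m\ot A)c_2c_1,\label{cm}\\
(A\ot\Delta)c=c_1c_2(\Delta\ot A),\qquad(\Delta\ot A)c=c_2c_1(A\ot\Delta),\label{cD}\\
c(1\ot a)=a\ot1,\qquad c(a\ot1)=1\ot a,\label{cu}\\
(A\ot\eps)c=\eps\ot A,\qquad(\eps\ot A)c=A\ot\eps,\label{ce}\\
\Delta m=(m\ot m)c_2(\Delta\ot\Delta).\label{Dm}
\end{gather}
It is \textbf{connected} if its coradical is $K1$. For a subspace $W\subseteq A$ we
set $W^+=W\cap\ker\eps$.
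\end{definition}

\begin{definition}
A subspace $W$ of $(V,c)$ is \textbf{categorical} if $c(W\ot V)\subseteq V\ot W$ and
$c(V\ot W)\subseteq W\ot V$. We call $(V,c)$ \textbf{simple} if $V\ne0$ and its only
categorical subspaces are $0$ and $V$.

A \textbf{braided coideal subalgebra} of a braided bialgebra $A$ is a categorical
subalgebra $B$ with $\Delta(B)\subseteq B\ot A$. Its \textbf{index} is $\dim A/AB^+$.
A module $X$ is \textbf{nilpotent over $B$} if $(B^+)^nX=0$ for some $n$.
\end{definition}

If $W$ and $W'$ are categorical in $A$, then so are $WW'$ and $W^+$, by (\ref{cm})
and (\ref{ce}).

\begin{lemma}\label{lem:filt}
Let $A$ be a connected braided bialgebra with coradical filtration $(A_n)_{n\geq0}$,
and set $A_{-1}=0$. Then $c(A_n\ot A)\subseteq A\ot A_n$ and, for $a\in A_n$,
\begin{equation}\label{filt}
\Delta(a)-1\ot a\in A\ot A_{n-1},\qquad\Delta(a)-a\ot1\in A_{n-1}\ot A.
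\end{equation}
\end{lemma}

\begin{proof}
Formula (\ref{filt}) follows from $\Delta(A_n)\subseteq\sum_iA_i\ot A_{n-i}$ and the
counit axiom. Let $\Delta^n:A\to A^{\ot n+1}$ be the iterated comultiplication, and
let $Z\subseteq A^{\ot n+1}$ be spanned by the tensors having $1$ as one of their
factors. Then $A_n=(\Delta^n)^{-1}(Z)$. By (\ref{cD}),
\[(A\ot\Delta^n)c=c_1\cdots c_{n+1}(\Delta^n\ot A).\]
By (\ref{cu}), $c_1\cdots c_{n+1}$ maps $Z\ot A$ into $A\ot Z$. Hence
$c(A_n\ot A)\subseteq A\ot A_n$.
\end{proof}

\section{Induced and crossed modules}\label{sec:functors}

Here we compare the two module structures described in the Introduction.
Throughout the section, $A$ is a connected braided bialgebra and $B$ is a braided
coideal subalgebra of finite index $d$.

\begin{claim}
Set $C=A/AB^+$ and let $\mu:A\ot C\to C$ be the natural action. The class
$\overline1\in C$ is nonzero. Since $AB^+$ is categorical, $c$ induces a map
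$c_C:A\ot C\to C\ot A$.

Let $X$ be an $A$-module with action $\lambda$. We denote by $F(X)$ the space
$C\ot X$ with the action
\[(C\ot\lambda)(c_C\ot X):A\ot C\ot X\to C\ot X.\]
By (\ref{cm}) and (\ref{cu}), $F(X)$ is an $A$-module. Clearly $F$ is an exact
functor.
\end{claim}

\begin{lemma}\label{lem:F}
The following assertions hold.
\begin{enumerate}
\item[i)] $F(K)\simeq K^{\oplus d}$, where $K$ is the trivial module.
\item[ii)] $F(X)$ contains a submodule isomorphic to $X$.
\item[iii)] If $X$ is nilpotent over $B$, then so is $F(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion i) follows from (\ref{ce}). By (\ref{cu}), $\overline1\ot X$ is a submodule
isomorphic to $X$. Since $B^+$ is categorical, it maps $C\ot X'$ into $C\ot B^+X'$
for every subspace $X'\subseteq X$. This gives iii).
\end{proof}

\begin{lemma}\label{lem:ind}
For every $A$-module $X$ there is a linear bijection $A\ot_BX\to C\ot X$ which
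transforms the action of $a\in A$ into the operator
\begin{equation}\label{diag}
w\ot x\mapsto(\mu\ot\lambda)(A\ot c_C\ot X)(\Delta(a)\ot w\ot x).
\end{equation}
\end{lemma}

\begin{proof}
Define endomorphisms $\beta$ and $D(a)$ of $A\ot X$ by
\[\beta=(A\ot\lambda)(\Delta\ot X),\qquad
D(a)(u\ot x)=(m\ot\lambda)(A\ot c\ot X)(\Delta(a)\ot u\ot x).\]
By (\ref{Dm}),
\begin{equation}\label{beta}
\beta(au\ot x)=D(a)\beta(u\ot x).
\end{equation}
By (\ref{filt}), $\beta-\Id$ maps $A_n\ot X$ into $A_{n-1}\ot X$, so it is locally
nilpotent. Thus $\beta$ is bijective, and it restricts to a bijection of the stable
subspace $B\ot X$.

The elements $b\ot x-1\ot bx$, with $b\in B$ and $x\in X$, span the kernel of
$\lambda:B\ot X\to X$. Since $(\eps\ot X)\beta=\lambda$, the map $\beta$ sends this
kernel onto $B^+\ot X$. Let $M$ be the kernel of $A\ot X\to A\ot_BX$. It is spanned by
the elements $ab\ot x-a\ot bx$, so that (\ref{beta}) gives
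\[\beta(M)=\sum_{a\in A}D(a)(B^+\ot X).\]
For $a\in A_n$ and $b\in B^+$, formula (\ref{filt}) and the inclusion
$c(A\ot B^+)\subseteq B^+\ot A$ yield
\[D(a)(b\ot x)-ab\ot x\in A_{n-1}B^+\ot X.\]
Hence $\beta(M)\subseteq AB^+\ot X$ and, by induction on $n$,
$A_nB^+\ot X\subseteq\beta(M)$. Therefore $\beta(M)=AB^+\ot X$, and $\beta$ induces a
bijection $A\ot_BX\to C\ot X$. The last assertion follows from (\ref{beta}).
\end{proof}

\begin{claim}
For a finite dimensional $A$-module $X$, let $\chi_X\in A^*$ be its character:
$\chi_X(a)$ is the ordinary trace of $a$ on $X$. Fix a basis $e_1,\dots,e_d$ of $C$,
with dual basis $e^1,\dots,e^d$. Define $\Theta,\Theta_0:A\to A$ by
\begin{align*}
\Theta(a)&=\sum_i(e^i\ot A)(\mu\ot A)(A\ot c_C)(\Delta(a)\ot e_i),\\
\Theta_0(a)&=\sum_i(e^i\ot A)c_C(a\ot e_i).
\end{align*}
An operator on $C\ot X$ of the form $e_i\ot x\mapsto\sum_je_j\ot t_{ji}x$, with
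$t_{ji}\in A$, has trace $\chi_X(\sum_it_{ii})$. Applying this to (\ref{diag}) and to
the action on $F(X)$, we get
\begin{equation}\label{chars}
\chi_{A\ot_BX}=\chi_X\circ\Theta,\qquad\chi_{F(X)}=\chi_X\circ\Theta_0.
\end{equation}
The map $N:=\Theta-\Theta_0$ is obtained by writing $\Delta(a)-1\ot a$ in place of
$\Delta(a)$ in the definition of $\Theta$. By Lemma \ref{lem:filt},
\begin{equation}\label{N}
N(A_n)\subseteq A_{n-1},\quad\text{for every }n\ge0.
\end{equation}
\end{claim}

\begin{lemma}\label{lem:rank}
If $X$ is finite dimensional and nilpotent over $B$, then
$\chi_X\circ\Theta=(\dim X)\chi_C$.
\end{lemma}

\begin{proof}
Let $s=\dim X$. There is a chain of $B$-submodules $0=Y_0\subset\cdots\subset Y_s=X$
with $Y_j/Y_{j-1}\simeq K$. The images of the modules $A\ot_BY_j$ form a filtration
of $A\ot_BX$. By right exactness, each of its $s$ factors is a quotient of
$A\ot_BK\simeq C$. By Lemma \ref{lem:ind}, $\dim A\ot_BX=ds$, so every factor is
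isomorphic to $C$. We conclude by (\ref{chars}).
\end{proof}

\begin{claim}\label{claim:G}
Assume that $K$ is algebraically closed. The finite dimensional $A$-modules which
are nilpotent over $B$ form a category $\mathcal N$ closed under submodules,
quotients and extensions. A simple object of $\mathcal N$ contains a nonzero vector
killed by $B^+$, so it is a quotient of $C$. Thus $\mathcal N$ has finitely many
simple objects $X_1=K,X_2,\dots,X_r$, up to isomorphism.

Let $G=\bigoplus_j\mathbb Z[X_j]$ be the Grothendieck group of $\mathcal N$, and let
$G'$ be the kernel of $\dim:G\to\mathbb Z$. By Lemma \ref{lem:F}, $F$ induces an
endomorphism $f$ of $G$. Since $\dim f(z)=d\dim z$, we have $f(G')\subseteq G'$, and
$f$ acts on $G/G'\simeq\mathbb Z$ as multiplication by $d$.
\end{claim}

\begin{proposition}\label{pro:nil}
Let $K$ be algebraically closed of characteristic $p\geq0$. Then
$f^k(G')\subseteq pG'$ for some $k\geq1$.
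\end{proposition}

\begin{proof}
Characters give an additive map $G\to A^*$, $z\mapsto\chi_z$. By the density
theorem, $A\to\prod_j\mathrm{End}(X_j)$ is surjective. Hence the characters
$\chi_{X_j}$ are linearly independent over $K$, and so are their restrictions to
$A_n$ for some $n$.

Let $z\in G'$. By Lemma \ref{lem:rank}, $\chi_z\circ\Theta=0$. By (\ref{chars}),
\[\chi_{f(z)}=\chi_z\circ\Theta_0=-\chi_z\circ N.\]
As $f(G')\subseteq G'$, we may iterate and obtain
$\chi_{f^{n+1}(z)}=(-1)^{n+1}\chi_z\circ N^{n+1}$. This functional vanishes on $A_n$ by
(\ref{N}). Thus all the coefficients of $f^{n+1}(z)$ are zero in $K$, which means
that $f^{n+1}(z)\in pG\cap G'=pG'$.
\end{proof}

\section{The Engel theorem}

We can now prove the main result and specialize it to finite dimensional
bialgebras.

\begin{theorem}\label{teo:Engel}
Let $A$ be a connected braided bialgebra and let $B$ be a braided coideal
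subalgebra of finite index $d$. Let $X$ be a finite dimensional $A$-module which is
nilpotent over $B$. Assume that one of the following holds:
\begin{enumerate}
\item[a)] $\mathrm{char}(K)=0$;
\item[b)] $\mathrm{char}(K)=p>0$ does not divide $d$, and $F(X)\simeq X^{\oplus d}$.
\end{enumerate}
Then $X$ is nilpotent over $A$.
\end{theorem}

\begin{proof}
The hypotheses are preserved by field extensions and the conclusion descends along
them. So we may assume that $K$ is algebraically closed and use the notations of
\ref{claim:G}. It suffices to show that all the composition factors of $X$ are
trivial.

a) By Proposition \ref{pro:nil}, $f$ is nilpotent on $G'$. It acts as $d$ on $G/G'$,
so its trace on $G$ is $d$. We compute this trace again in the basis $([X_j])$. By
Lemma \ref{lem:F},
\[d=\sum_{j=1}^r[F(X_j):X_j]\geq d+(r-1).\]
Hence $r=1$, and $K$ is the only simple object of $\mathcal N$.

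b) The element $z=[X]-(\dim X)[K]$ lies in $G'$ and satisfies $f(z)=dz$. By
Proposition \ref{pro:nil}, $d^{kt}z\in p^tG'$ for every $t\geq1$. Since $G'$ is a free
abelian group and $p\nmid d$, we get $z=0$.
\end{proof}

\begin{definition}
A finite dimensional braided bialgebra $A$ is \textbf{local} if $A^+$ is nilpotent.
We say that $A$ satisfies $(*)$ if
\begin{itemize}
\item either $\mathrm{char}(K)=0$,
\item or the braiding of $A$ is bijective and $\dim A$ is invertible in $K$.
\end{itemize}
\end{definition}

\begin{theorem}\label{teo:local}
A finite dimensional braided bialgebra satisfying $(*)$ is connected if and only
if it is local.
\end{theorem}

\begin{proof}
Let $A$ be connected. Take $B=K1$, so that $C=A$, and let $X=A$ be the regular
module. By (\ref{cm}), $c:A\ot A\to F(A)$ is $A$-linear, where $A$ acts on the first
factor of the domain. If $c$ is bijective, this gives $F(A)\simeq A^{\oplus d}$. Thus
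Theorem \ref{teo:Engel} applies in both cases of $(*)$, and $A^+$ is nilpotent.

Conversely, the axioms (\ref{cm})--(\ref{Dm}) are self-dual. Hence $A^*$, with the
transposed structure maps, is a braided bialgebra satisfying $(*)$. The coradical
of the dual of a finite dimensional algebra is the annihilator of the Jacobson
radical. So, if $A$ is local, then $A^*$ is connected. By the first part $A^*$ is
local, whence $A$ is connected.
\end{proof}

\section{Braided Lie algebras}

We apply the previous results to the Lie theory of \cite{Ar}.

\begin{claim}\label{claim:Lie}
We recall some facts from \cite[Sections 5 and 6]{Ar}. Let $T(V,c)$ be the tensor
bialgebra of $(V,c)$. For $t\geq2$, let $E_t(V,c)$ be the space of its primitive
elements of degree $t$, and set $E(V,c)=\bigoplus_tE_t(V,c)$. A bracket is a linear
map $b:E(V,c)\to V$ commuting with the braiding. It defines a connected braided
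bialgebra
\[U(V,c,b)=T(V,c)/\big(z-b(z)\mid z\in E(V,c)\big).\]
The triple $(V,c,b)$ is a \textbf{braided Lie algebra} if $V\to U(V,c,b)$ is injective.

The symmetric algebra is $S(V,c)=U(V,c,0)$. It maps onto the graded algebra
associated to the standard filtration of $U(V,c,b)$. It equals the Nichols algebra
$\Nic(V,c)$ exactly when $(V,c)$ has strongness degree at most one.

If $A$ is a connected braided bialgebra, the multiplication of $A$ makes $P=P(A)$ a
braided Lie algebra $(P,c_P,b_P)$. The inclusion $P\subseteq A$ extends to a braided
bialgebra map $U(P,c_P,b_P)\to A$.
\end{claim}

\begin{corollary}\label{coro:EngelLie}
Assume $\mathrm{char}(K)=0$. Let $(V,c,b)$ be a braided Lie algebra and let $W$ be a
categorical subspace of $V$ such that $S(V,c)/S(V,c)W$ is finite dimensional. Let
$X$ be a finite dimensional $U(V,c,b)$-module. If $W^nX=0$ for some $n$, then
$V^kX=0$ for some $k$.
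\end{corollary}

\begin{proof}
The subalgebra $B$ generated by $W$ in $U=U(V,c,b)$ is categorical by (\ref{cm}), and
it is a subbialgebra by (\ref{Dm}). Moreover $UB^+=UW$. Passing to the standard
filtration, we see that $\dim U/UW\leq\dim S(V,c)/S(V,c)W$. Now apply Theorem
\ref{teo:Engel}.
\end{proof}

\begin{definition}
The \textbf{lower central series} of a braided Lie algebra $(V,c,b)$ is given by
$\gamma_1=V$ and, for $n\geq2$,
\[\gamma_n=\sum_{t\geq2}b\Big(E_t(V,c)\cap
\sum_{\substack{1\leq n_1,\dots,n_t<n\\ n_1+\dots+n_t\geq n}}
\gamma_{n_1}\ot\cdots\ot\gamma_{n_t}\Big).\]
We call $(V,c,b)$ \textbf{nilpotent} if $\gamma_n=0$ for all large $n$.
\end{definition}

\begin{theorem}\label{teo:Lie}
Let $(V,c,b)$ be a braided Lie algebra, and let $A$ be a finite dimensional connected
braided bialgebra satisfying $(*)$. Assume that there is a braided bialgebra map
$U(V,c,b)\to A$ which is injective on $V$. Then $(V,c,b)$ is nilpotent. If $(V,c)$ is
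simple, then $b=0$.
\end{theorem}

\begin{proof}
Identify $V$ with its image in $J:=A^+$. Then $b$ is a restriction of the iterated
multiplication of $A$. By induction, $\gamma_n\subseteq J^n$. By Theorem
\ref{teo:local}, $J$ is nilpotent, and so is $(V,c,b)$.

Each $J^n$ is categorical in $A$, so $V\cap J^n$ is categorical in $V$. Suppose that
$V$ is simple, and let $n\geq1$ be the largest integer with $V\subseteq J^n$. Then
$V\cap J^{n+1}=0$. The image of $b$ lies in $V\cap J^{2n}$, so it is zero.
\end{proof}

\begin{corollary}\label{coro:Lie}
Assume $\mathrm{char}(K)=0$. The following braided Lie algebras are nilpotent, and
have zero bracket when the underlying braided vector space is simple:
\begin{enumerate}
\item[i)] the braided Lie algebra of a finite dimensional connected braided bialgebra;
\item[ii)] every $(V,c,b)$ such that $S(V,c)$ is finite dimensional.
\end{enumerate}
Case ii) occurs whenever $\Nic(V,c)$ is finite dimensional and $(V,c)$ has
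strongness degree at most one.
\end{corollary}

\begin{proof}
Use \ref{claim:Lie} and Theorem \ref{teo:Lie}. In case ii), take $A=U(V,c,b)$, whose
dimension is at most $\dim S(V,c)$.
\end{proof}

For arbitrary strongness degree, the vanishing of $b_P$ does not identify $A$. The
next lemma, a braided form of a classical argument of Milnor and Moore \cite{MM},
gives what is needed.

\begin{lemma}\label{lem:Nichols}
Let $A$ be a primitively generated connected braided bialgebra and set $P=P(A)$. If
$P\cap(A^+)^2=0$, then the canonical map $\varphi:T(P,c_P)\to A$ induces an
isomorphism $\Nic(P,c_P)\simeq A$.
\end{lemma}

\begin{proof}
By hypothesis, $\varphi$ is surjective and $A=K1\oplus P\oplus(A^+)^2$. Let
$\pi:A\to P$ be the corresponding projection. Then $\pi\varphi$ is the projection
$p_1$ of $T=T(P,c_P)$ onto its component of degree one.

Set $\psi_0=\eps$ and $\psi_n=\pi^{\ot n}\Delta^{n-1}$ for $n\geq1$. Since
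$\psi_n(A_k)=0$ for $n>k$, these maps define a map $\psi:A\to\bigoplus_nP^{\ot n}$. It is
a coalgebra map for the deconcatenation coproduct, and it is injective on $P$. A
coalgebra map from a connected coalgebra which is injective on primitive elements
is injective \cite[Lemma 5.3.3]{Mo}. Hence $\ker\varphi=\ker(\psi\varphi)$.

Now $\psi_n\varphi=p_1^{\ot n}\Delta_T^{n-1}$. This map is the quantum symmetrizer on
$P^{\ot n}$, and it vanishes in the other degrees. Therefore $\ker(\psi\varphi)$ is the
defining ideal of $\Nic(P,c_P)$.
\end{proof}

\begin{theorem}\label{teo:simple}
Let $A$ be a finite dimensional primitively generated connected braided bialgebra
satisfying $(*)$. If $(P(A),c_P)$ is simple, then $A\simeq\Nic(P(A),c_P)$ as a braided
bialgebra.
\end{theorem}

\begin{proof}
Set $P=P(A)$ and $J=A^+=AP$. If $P\subseteq J^2$, then $J=J^2$. By Theorem
\ref{teo:local} this forces $J=0$, which contradicts $P\neq0$. Thus the categorical
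subspace $P\cap J^2$ of $P$ is proper, hence zero. Apply Lemma \ref{lem:Nichols}.
\end{proof}

\section{Hopf algebras with a projection}

We now translate Theorem \ref{teo:local} into the language of ordinary Hopf algebras.

\begin{claim}
Let $L$ be a Hopf subalgebra, with bijective antipode, of a Hopf algebra $H$. Let
$\pi:H\to L$ be a Hopf algebra map which is the identity on $L$. By Radford's theorem
\cite{Ra}, the algebra $R$ of right coinvariants of $\pi$ is a Hopf algebra in
${}^L_L\mathcal{YD}$, and $H\simeq R\#L$. In particular, $R$ is a braided bialgebra with
bijective braiding. We do not assume that $L$ is finite dimensional or cosemisimple.
\end{claim}

\begin{theorem}\label{teo:Hopf}
Assume that $\dim R$ is finite and invertible in $K$. The following assertions are
equivalent.
\begin{enumerate}
\item[(i)] $L$ contains the coradical of $H$.
\item[(ii)] $\ker\pi$ is nilpotent.
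\end{enumerate}
If they hold, every simple $H$-module comes from an $L$-module through $\pi$. If
moreover $V=P(R)$ is a simple object of ${}^L_L\mathcal{YD}$ and generates $R$, then
$H\simeq\Nic(V)\#L$.
\end{theorem}

\begin{proof}
Since $R^+$ is stable under the action of $L$, we have $(\ker\pi)^n=(R^+)^n\#L$. So (ii)
means that $R$ is local.

Let us check that (i) means that $R$ is connected. The surjective coalgebra map
$R\ot\eps:H\to R$ sends $L$ to $K1$. The coradical of a quotient coalgebra lies in the
image of the coradical \cite[Corollary 5.3.5]{Mo}, so (i) implies that $R$ is connected.
Conversely, if $R$ is connected, each $R_n$ is an $L$-subcomodule, being the kernel of
the comodule map $R\to(R/K1)^{\ot n+1}$. Thus $(R_n\#L)_n$ is a coalgebra filtration of
$H$, and its first term $L$ contains the coradical \cite[Lemma 5.3.4]{Mo}.

The equivalence now follows from Theorem \ref{teo:local}. A nilpotent ideal kills
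every simple module, which gives the next assertion. Finally, if $V$ is simple and
generates $R$, then $V\cap(R^+)^2$ is a proper subobject of $V$, as in the proof of
Theorem \ref{teo:simple}. Hence it is zero. The isomorphism $\Nic(V)\simeq R$ of Lemma
\ref{lem:Nichols} lies in ${}^L_L\mathcal{YD}$ because $\varphi$ does.
\end{proof}

\section{Examples and a problem}

The first example shows that the hypotheses on the index and on the characteristic
cannot be omitted.

\begin{example}
Consider the usual flip, a primitive element $x$ and $B=K$. If $\mathrm{char}(K)=0$,
then $K[x]$ is connected, $B$ has infinite index, and there is a one dimensional
module on which $x$ acts as $1$. If $\mathrm{char}(K)=p$, then $K[x]/(x^p-x)$ is
connected of dimension $p$ and is not local. It is generated by a simple braided
vector space of primitive elements, but it is not a Nichols algebra.
\end{example}

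\begin{example}
Let $\mathrm{char}(K)=0$ and let $\mathfrak g$ be a Lie superalgebra with
$\dim\mathfrak g_1<\infty$. Then $U(\mathfrak g_0)$ has index $2^{\dim\mathfrak g_1}$ in
$U(\mathfrak g)$. Theorem \ref{teo:Engel} gives back the fact that a finite dimensional
module is nilpotent over $\mathfrak g$ once it is nilpotent over $\mathfrak g_0$.

For an example which is not symmetric, let $q$ be a primitive $\ell$-th root of unity,
with $\ell>2$. Let $V$ have basis $v_0,v_1$, with $c(v_i\ot v_j)=q^{ij}v_j\ot v_i$. Then
\[A=T(V,c)/(v_0v_1-v_1v_0-v_1,\ v_1^\ell)\]
is a connected braided bialgebra whose bracket is not nilpotent. The subalgebra
$K[v_0]$ has index $\ell$, so it detects the nilpotency of finite dimensional modules.
\end{example}

\begin{example}
Let $V\ne0$ be finite dimensional and let $c=q\,\Id_{V\ot V}$, where $q$ is a primitive
$\ell$-th root of unity and $\ell\geq2$. A categorical subspace $W$ satisfies
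$W\ot V\subseteq V\ot W$, so $(V,c)$ is simple. The braiding is not rigid if $\dim V>1$.
Nevertheless Theorem \ref{teo:simple} applies. A finite dimensional primitively
generated connected braided bialgebra satisfying $(*)$, with primitive part $(V,c)$, is
isomorphic to $\Nic(V,c)=T(V,c)/(V^{\ot\ell})$ (see \cite[Section 7]{Ar} for this equality).
\end{example}

\begin{problem}\label{prob}
Let $A$ be a finite dimensional connected braided bialgebra with bijective braiding,
in characteristic zero. Is $A$ a Nichols algebra? By Theorem \ref{teo:local} and Lemma
\ref{lem:Nichols}, this holds if and only if the map $P(A)\to A^+/(A^+)^2$ is bijective.
The characters used above do not distinguish a nilpotent bracket from the zero
bracket, so they do not decide the question.
\end{problem}

\end{document}
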